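\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\SL{\operatorname{SL}}
\def\SO{\operatorname{SO}}
\def\Sp{\operatorname{Sp}}
\def\PSL{\operatorname{PSL}}
\def\PGL{\operatorname{PGL}}
\def\Spin{\operatorname{Spin}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bC}{\mathbf{C}}

\begin{document}

\title{Rigidity for $F_4(p^2)$ and $F_4(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct rigid triples in $F_4(p^2)$ for all odd primes
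$p\not\equiv\pm1,\pm49\pmod{120}$, and in $F_4(3)$. It follows that these
groups are regular Galois groups over $\QQ(t)$. Together with the groups
$F_4(p)$, $p>3$, of Guralnick, L\"ubeck and Yu, they are exactly the groups
$F_4(q)$, $q$ odd, which arise from a rational tuple of classes that is rigid
in the algebraic group.
\end{abstract}

\maketitle

\section{Introduction}

It is not known whether every finite simple group is a Galois group over $\QQ$.
Since the realization of $M_{23}$ in \cite{M23} all open cases are of Lie type,
and least is known for groups over non-prime fields. Malle \cite{Ma} realized
$F_4(p)$ for primes $p\ge19$ with $p\equiv2,6,7,11\pmod{13}$. Guralnick,
L\"ubeck and Yu \cite{GLY} realized $F_4(p)$ for all $p>3$, following the work
of Guralnick and Malle \cite{GM} on $E_8(p)$. In this paper we realize $F_4(3)$,
and $F_4(p^2)$ for a set of primes of density $7/8$.

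We know of no earlier realization over $\QQ$ of a group $F_4(q)$ with $q$ not a
prime. For other types over non-prime fields see \cite{KLS}, \cite[III.10]{MM},
\cite{Ne}, and Mestre's result \cite{Me} on $\PSL_2(p^2)$ for
$p\equiv\pm2\pmod5$.

Let $p$ be an odd prime, $k=\overline{\FF}_p$, $G=F_4(k)$ and $\fg$ the Lie
algebra of $G$. For a tuple $\bC=(C_1,\dots,C_m)$ of non-trivial conjugacy
classes of $G$ put
\[V(\bC)=\{(x_1,\dots,x_m)\in C_1\times\dots\times C_m\mid x_1\cdots x_m=1\}.\]
Let $V^\circ(\bC)$ be the open subset of tuples which fix no non-zero vector of
$\fg$. It contains every tuple in $V(\bC)$ that generates some $F_4(q)$, because
these groups are irreducible on $\fg$. We call $\bC$ \emph{rigid for $F_4(q)$}
if $V^\circ(\bC)$ is a single $G$-orbit and its members generate conjugates of
$F_4(q)$. We call $\bC$ \emph{rational} if its entries are permuted by each power
map with exponent prime to their element orders. The main theorem of \cite{GLY}
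gives a rational triple which is rigid for $F_4(p)$ when $p>3$; for that triple
even $V=V^\circ$.

We determine all odd $q$ for which such a tuple exists.

\begin{thm}\label{main}
Let $q$ be a power of an odd prime $p$. There is a rational tuple of classes
which is rigid for $F_4(q)$ if and only if
\[q=p,\qquad\text{or}\qquad q=p^2\ \text{ and }\ p\not\equiv\pm1,\pm49\pmod{120}.\]
In these cases the tuple can be taken to be a triple.
\end{thm}

\begin{cor}\label{galois}
The group $F_4(3)$, and the groups $F_4(p^2)$ for all odd primes
$p\not\equiv\pm1,\pm49\pmod{120}$, are Galois groups of regular extensions of
$\QQ(t)$, and hence Galois groups over $\QQ$.
\end{cor}

\textbf{Remark.} We do not treat even $q$. For the odd $q$ excluded in
Theorem~\ref{main} we do not decide whether $F_4(q)$ is a Galois group over
$\QQ$. We show only that rigidity in the above sense cannot prove it.

\smallskip

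The new triples are as follows. For $a\in k^\times$ with $a^2\ne1$ let $C(a)$ be
the class of $\varepsilon^\vee(a)$, where $\varepsilon$ is a short root. It has
dimension $30$ and centralizer $\mathrm B_3\mathrm T_1$, and $C(a)=C(a')$ exactly
when $a'=a^{\pm1}$. Let $Q$ be the parabolic subgroup defined by the weighted
Dynkin diagram $0202$, and $U_Q$ its unipotent radical. The union of the
conjugates of $U_Q$ is the closure of the unipotent class $F_4(a_2)$, of
dimension $44$. Throughout the paper we write
\[\alpha=\tfrac12(a+a^{-1}),\qquad\beta=\tfrac12(a-a^{-1}),\]
and define $\alpha',\beta'$ in the same way from $a'$.

\begin{thm}\label{triple}
Let $a,a'\in k^\times$ have order at least $5$, and suppose that
\[\alpha\ne\alpha',\qquad\alpha+\alpha'\ne2,\qquad(\alpha+1)(\alpha'+1)\ne4.\]
Suppose that $\FF_p(\alpha,\alpha')=\FF_q$ with $q>p$. Then
$(C(a),C(a'),F_4(a_2))$ is rigid for $F_4(q)$.
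\end{thm}

For $p=3$ we keep two of the classes of \cite{GLY}, which were proposed by Yun.
Let $C_1$ be the class of involutions with centralizer $\mathrm A_1\mathrm C_3$.
Let $C_2$ be the class of commuting products $\iota r$, where $\iota$ is an
involution with centralizer $\mathrm B_4$ and $r$ is a long root element. Let
$C_3$ be the class of regular semisimple elements of order $13$. There is only
one such class, since all Kac coordinates must be positive, the marks add up to
$12$, and only one mark is $1$.

\begin{thm}\label{three}
For $p=3$ the triple $(C_1,C_2,C_3)$ is rigid for $F_4(3)$.
\end{thm}

In section~\ref{S-inv} we describe pairs in $C(a)\times C(a')$ by ten invariants
coming from the Albert algebra. In section~\ref{S-gen} we prove the generation
statements, using the known maximal subgroups. In section~\ref{S-char} we express
the characters of the algebraic group on the product of a pair through these
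invariants. This takes the place of the structure constant estimate in
\cite{GLY}, and is done by hand. Theorems~\ref{triple} and~\ref{three} are proved
in section~\ref{S-rig}, and Theorem~\ref{main} and its corollary in
section~\ref{S-main}.

We fix a maximal torus $T$. We write the short roots as
$\pm\varepsilon_j\pm\varepsilon_l$, and the long roots as $\pm2\varepsilon_j$ and
$\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3\pm\varepsilon_4$. Put
$\theta=2\varepsilon_4$. Since $\fg$ is self-dual, the product map
$C_1\times\dots\times C_m\to G$ of any tuple of classes is smooth at each tuple
without non-zero fixed vectors in $\fg$. We use this often.

\section{Invariants of Pairs}\label{S-inv}

In this section $k$ is any algebraically closed field of characteristic not $2$,
and $i^2=-1$. For background see \cite{SV}. Let $\OO$ be the octonion algebra,
with norm $\langle s,s\rangle$, and let $\HH$ be a quaternion subalgebra with
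standard basis $1,q_1,q_2,q_3$. Then $G$ is the automorphism group of the Jordan
algebra $J$ of hermitian $3\times3$ matrices over $\OO$. Put
$(X,Y)=\tr(X\circ Y)$ and $L_XY=X\circ Y$.

The subalgebra $J_\HH$ of matrices over $\HH$ is the fixed algebra of the root
subgroup $\SL_2$ belonging to $\theta$. The centralizer of this $\SL_2$ is
$\Sp(E)$ for a $6$-dimensional symplectic space $(E,\omega)$, and
$J=J_\HH\oplus(k^2\otimes E)$. We identify $J_\HH$ with the self-adjoint
endomorphisms of $E$. Its Jordan trace is then $\tau=\frac12\tr_E$.

Let $\cP$ be the variety of triples $A=(A_0,A_1,A_2)$ in $J$ such that $e=1-A_0$
is a primitive idempotent, $A_1$ and $A_2$ have trace zero, and
\[e\circ A_1=e\circ A_2=A_1\circ A_2=0,\qquad A_1^2=A_2^2=-A_0.\]
The stabilizer $\Spin_9$ of $e$ acts as $\SO_9$ on the trace zero elements
annihilated by $e$. So $\cP\cong G/\Spin_7$ has dimension $31$.

If $A$ lies in $J_\HH$, then $h=iA_1A_2$ is skew-adjoint and $h^2=A_0$. The
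formula
\[\lambda_A(a)=e+\alpha A_0+\beta h\in\Sp(E)\]
defines a cocharacter conjugate to $(\varepsilon_1+\varepsilon_2)^\vee$. It
rotates $(A_1,A_2)$ and centralizes the stabilizer of $A$. By conjugation we
therefore get $\lambda_A$ for every $A\in\cP$. Its differential is the derivation
$D=2i[L_{A_1},L_{A_2}]$. Its weights $0,\pm1,\pm2$ on $J$ have multiplicities
$9,8,1$. For $a^2\ne1$ the map $A\mapsto\lambda_A(a)$ identifies $C(a)$ with the
quotient of $\cP$ by the group $\SO_2$ of rotations of $(A_1,A_2)$.

To a pair $(A,A')\in\cP\times\cP$ we attach $\Phi(A,A')=(M,\eta)$, where
\[M=\big((A_j,A'_l)\big)_{0\le j,l\le2},\qquad
\eta=(A_1\circ A_1',A_2\circ A_2')-(A_1\circ A_2',A_2\circ A_1').\]
Note that $\eta=\frac i2(DA_1',A_2')=\frac1{12}\tr_J(DD')$. Let
$|M|^2=\tr(MM^t)$, let $M^\sharp$ be the cofactor matrix, and put
\[\delta=(e,e')=M_{00}-1,\qquad
f=|M^\sharp|^2-4\delta|M|^2+16\delta^2-2\eta(\det M-2\delta\eta).\]
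We call the pair \emph{symplectic} if $A$ and $A'$ both lie in $J_\HH$. The
symplectic pairs form one orbit of $\Sp(E)\times\Sp(E)$, and so an irreducible
variety.

\begin{lem}\label{symp}
For a symplectic pair we have $\eta=\tau(hh')$, $f=0$, and
\[\det(1+x\,hh')=1+2\eta x+(|M|^2-6\delta)x^2+(\det M-2\delta\eta)x^3+\delta^2x^4.\]
\end{lem}

\begin{proof}
(1) On $J_\HH$ we have $DX=[h,X]$, which gives $\eta=\tau(hh')$. Equip the
$4$-dimensional space $P=A_0E$ with the symmetric form $\omega(hv,v')$. The
operators $\xi_j=hA_j$ on $P$ are skew for this form. They anticommute,
$\xi_j^2=1$ and $\xi_0\xi_1\xi_2=i$. So we can identify $P$ isometrically with
$\HH$ in such a way that $\xi_j$ is left multiplication by $iq_{j+1}$. We do the
same for $P'=A_0'E$ and $\xi'_l=A'_lh'$.

Let $\Theta\colon P'\to P$ be the restriction of $A_0$. Its transpose for the
symmetric forms is $\Theta^t=h'h$. Hence
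$M_{jl}=\frac12\tr(\xi_j\Theta\xi_l'\Theta^t)$, and $hh'$ has the same non-zero
eigenvalues as $\Theta\Theta^t$.

(2) A general $4\times4$ matrix $\Theta$ can be moved to
$\diag(s_0,\dots,s_3)$ by $\SO_4\times\SO_4$. This multiplies $M$ on both sides
by elements of $\SO_3$, and then
\[M=\diag(s_0s_1+s_2s_3,\ s_0s_2+s_1s_3,\ s_0s_3+s_1s_2).\]
Let $\sigma_j$ be the elementary symmetric functions of the eigenvalues of
$\Theta\Theta^t$, and $d=\det\Theta$. We get
\[|M|^2=\sigma_2+6d,\quad\det M=\sigma_3+d\sigma_1,\quad
|M^\sharp|^2=\sigma_1\sigma_3+4d\sigma_2+8d^2.\]
By density these hold for all $\Theta$. Since $\sigma_1=2\eta$ and
$\sigma_4=d^2$, it remains to show that $d=\delta$.

(3) We have $d^2=\det(A_0'A_0|_{P'})$. This operator is self-adjoint for
$\omega$, fixes $P\cap P'\ne0$ pointwise, and has trace $2+2\delta$. So its
eigenvalues are $1,1,\delta,\delta$, and $d=\pm\delta$. The sign is constant by
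irreducibility, and $d=\delta=1$ for $A=A'$.
\end{proof}

\begin{lem}\label{fibres}
There is a non-zero polynomial $\Gamma(M)$ such that $\Phi$ takes every value
$(M,\eta)$ with $\Gamma(M)\ne0$, and the following hold.
\begin{enumerate}
\item[(a)] If $\Gamma f\ne0$, the fibre is one $G$-orbit with trivial
stabilizers.
\item[(b)] If $\Gamma\ne0=f$, the fibre contains a symplectic pair, and all its
points have infinite stabilizer.
\item[(c)] Let $M=mR$, where $m\in k$ and $R\in\SO_3$ fixes the last basis
vector. If $\delta\ne0,1$ and $m^2\ne4\delta$, then $\Gamma(M)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Assume $\delta\ne0,1$ and fix $c_0,c_1$ with $c_0^2=\delta$ and
$c_1^2=1-\delta$. Write $e_1,e_2,e_3$ for the diagonal idempotents, and $s[jl]$
for the hermitian matrix with $s$ in position $(j,l)$. The idempotent $e'$ is
determined by $\delta$ and by its component in the spin module
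$\{X\mid e\circ X=X/2\}$. This component has norm $2\delta(1-\delta)$, and
$\Spin_9$ is transitive on the vectors of that norm.

So we may take $e=e_3$ and $e'=ge_3$, where $g$ is conjugation by the rotation of
the last two coordinates with cosine $c_0$ and sine $c_1$. The stabilizer of
$(e,e')$ is a group $\Spin_7$. It commutes with $g$ and acts on $\OO[12]$ and
$\OO[13]$ by its spin representation.

(2) For $j=1,2$ write
\[A_j=i\big(t_j(e_1-e_2)+s_j[12]\big),\qquad
A_j'=i\,g\big(t_j'(e_1-e_2)+s_j'[12]\big).\]
Here $(t_1,s_1),(t_2,s_2)$ are orthonormal in $k\oplus\OO$, and so are the primed
vectors. For $j,l\ge1$ we find
\[M_{j0}=i(1-\delta)t_j,\quad M_{0l}=i(1-\delta)t_l',\quad
M_{jl}=-(1+\delta)t_jt_l'-2c_0\langle s_j,s_l'\rangle.\]
Thus giving $M$ amounts to giving the $t_j,t_l'$ and the Gram matrix of
$s_1,s_2,s_1',s_2'$.

Now expand $\eta$ multilinearly, using $g(s[12])=c_0s[12]+c_1s[13]$. A term with
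at most three of these octonions is a function of $M$, by $\Spin_7$-invariance.
So is the term with four entries in position $[12]$. The terms with three entries
in position $[12]$ and one in position $[13]$ vanish. Hence
\[\eta=\tfrac12(1-\delta)\big\langle s_1',\,s_1(\bar s_2s_2')-s_2(\bar s_1s_2')
\big\rangle+(\text{a function of }M).\]

(3) Let $\gamma$ be the Gram determinant of $s_1,s_2,s_2'$. Define $\Gamma$ as
$\gamma$ times a large power of $\delta(1-\delta)$, and assume $\Gamma\ne0$. The
group $\Spin_7$ is transitive on triples of octonions with a given non-singular
Gram matrix. So we may fix $s_1,s_2,s_2'$ as a basis of the span of $1,q_1,q_2$.
Their stabilizer is $\SL_2$. It acts on $\HH^\perp$ as it does on $2\times2$
matrices by left multiplication, the norm being the determinant.

Write $s_1'=s+xq_3+r$ with $s$ in the span of $1,q_1,q_2$ and $r\in\HH^\perp$.
Then $s$ is determined by $M$, and
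$\eta=\pm(1-\delta)\sqrt\gamma\,x+(\text{a function of }M)$. The only remaining
condition is
$\langle r,r\rangle=\langle s_1',s_1'\rangle-\langle s,s\rangle-x^2$.
So all values $(M,\eta)$ with $\Gamma\ne0$ occur.

As a polynomial in $\eta$, the norm $\langle r,r\rangle$ is quadratic, and it has
distinct roots for general $M$. At a root we can take $r=0$. The pair is then
symplectic, so $f=0$. Comparing leading coefficients gives
\begin{equation}\label{fr}
f=-4\delta(1-\delta)^2\gamma\,\langle r,r\rangle.
\end{equation}
This proves (a) and (b).

(4) In case (c) we have $t_2=t_2'=0$, and $s_1$ is orthogonal to the unit vectors
$s_2,s_2'$. Moreover $\langle s_1,s_1\rangle=(m^2-4\delta)/(1-\delta)^2$ and
$\langle s_2,s_2'\rangle^2=m^2/4\delta$. So $\gamma\ne0$.
\end{proof}

We give the entries of $M$ degree $1$ and $\eta$ degree $2$. Then $f$ has
degree~$5$.

\begin{prop}\label{ring}
Let $k=\CC$.
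\begin{enumerate}
\item[(a)] The ring of $G$-invariant regular functions on $\cP\times\cP$ is the
polynomial ring $\CC[M,\eta]$. The degree of an invariant $\varphi$ equals the
degree in $t$ of $\varphi(A,\theta^\vee(t)A')$ for general $A,A'$.
\item[(b)] An invariant which vanishes on symplectic pairs is divisible by $f$.
\item[(c)] At a pair with finite stabilizer, $f\ne0$ and $d\Phi$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $X^\pm\in E$ be the components of $X\in J$ of weight $\pm1$ for
$\theta^\vee$. In $\Phi(A,\theta^\vee(t)A')$ the functions $M$ and $\eta$ have
degree at most $1$ and $2$ in $t$. Up to non-zero constants, the coefficients of
$t$ and $t^2$ are
\[\Phi_\infty(A,A')=\Big(\big(\omega(A_j^-,A_l'^+)\big)_{j,l},\
\omega(A_1^-,A_2^-)\,\omega(A_1'^+,A_2'^+)\Big).\]
Here we use that $\omega(A_1^\pm,A_2^\pm)$ is, up to a constant, the component of
$D$ of weight $\pm2$. It is non-zero for general $A$, since the conjugates of $D$
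span $\fg$.

For general $A$ the vectors $A_0^\pm,A_1^\pm,A_2^\pm$ are also linearly
independent. To see this it is enough to find one long root vector of $\fg$ which
is injective on the span of the $A_j$. Take $A$ in $J_\HH$ and the root vector
$v\otimes v\in\mathfrak{sp}(E)$. It sends $A_j$ to $\pm v\wedge A_jv$, and
$v,A_0v,A_1v,A_2v$ are independent for general $v$.

Fix general $A,A'$ and move $A'$ by $\Sp(E)\theta^\vee(\CC^\times)$. By Witt's
theorem, $\Phi_\infty$ takes every value $(M,\eta)$ with $\eta\ne0$ for which the
prescribed Gram matrix of the six vectors $A_j^-,A_l'^+$ is non-singular. Its
Pfaffian is proportional to $\det M+\eta\ell(M)$, with a linear form $\ell\ne0$.
So the image of $\Phi_\infty$ is dense, and it contains a dense open subset of
every hypersurface defined by a polynomial in $M$ alone.

(2) Let $\varphi$ be an invariant. By Lemma~\ref{fibres} we have
$\varphi=\varphi_1/\varphi_2$ with $\varphi_1\in\CC[M,\eta]$ and $\varphi_2$ a
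power of $\Gamma$. Let $\psi$ be the quotient of the top degree parts of
$\varphi_1$ and $\varphi_2$. Then $\psi\circ\Phi_\infty$ is the leading
coefficient of $\varphi(A,\theta^\vee(t)A')$, so it is regular. By (1), $\psi$
has no poles and is a polynomial. Replacing $\varphi$ by $\varphi-\psi$ lowers
the degree of $\varphi_1$. Induction proves (a).

(3) The polynomial $f$ has no factor in $\CC[M]$, and for general $M$ it has two
distinct roots $\eta$. So it is square-free. By Lemma~\ref{fibres}(b) the
symplectic pairs have dense image in its zero set. This proves (b), and shows
that $f$ is irreducible.

(4) The ring $\CC[\cP\times\cP]$ is factorial with constant units, and $G$ is
connected without characters. Hence the $G$-stable prime divisors are exactly the
reduced zero sets of the irreducible polynomials $\varphi\in\CC[M,\eta]$. In
particular $f=0$ is irreducible in $\cP\times\cP$. By Lemma~\ref{fibres}(b) and
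semicontinuity, all its points have infinite stabilizer.

The rest is a standard argument, compare \cite{Kn86}. The quotient map $\Phi$ is
onto. So at a general point of a divisor $\varphi=0$ its restriction to the
divisor has rank $9$. As $d\varphi\ne0$ there, $\Phi$ has rank $10$. On the open
set of pairs with finite stabilizer, the normal spaces to the orbits form a
vector bundle of rank $10$. The locus in this set where $d\Phi$ has smaller rank
is therefore a $G$-stable divisor or empty. So it is empty.
\end{proof}

Now let $a^2\ne1\ne a'^2$, and put
\[S=(\alpha+1)(\alpha'+1),\qquad\kappa=\beta\beta'/S,\qquad\rho=4/S.\]
Then $\kappa^2S=(\alpha-1)(\alpha'-1)$. We rescale the invariants by setting
$N=\kappa M$, $n=\kappa\eta$, $b=\kappa^2\delta$ and
\[\tilde f=\kappa^4f=|N^\sharp|^2-4b|N|^2+16b^2-2n(\det N-2bn).\]
The rigid triple will come from the pairs which satisfy
\begin{equation}\label{star}
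-\tfrac12N\in\SO_3,\qquad b=1-\rho,\qquad n=-2-2\rho.
\end{equation}
For these pairs $|N|^2=12$, $|N^\sharp|^2=48$ and $\det N=-8$, so
$\tilde f=-16\rho^3$. Let $\Omega\subset C(a)\times C(a')$ be the set of all
$(\lambda_A(a),\lambda_{A'}(a'))$ with $(A,A')$ satisfying \eqref{star}.

\begin{lem}\label{omega}
Suppose that $\alpha\ne\alpha'$, $\alpha+\alpha'\ne2$ and $S\ne4$. Then $\Omega$
is a single $G$-orbit. A pair in $\Omega$ has trivial centralizer and lies in no
proper parabolic subgroup.
\end{lem}

\begin{proof}
Condition \eqref{star} gives $\delta=(S-4)/((\alpha-1)(\alpha'-1))\ne0,1$. It
also gives $M=mR$, where $m=-2/\kappa$, $R\in\SO_3$ and
$R_{00}=(1-\alpha\alpha')/\beta\beta'$. We have
$R_{00}^2-1=(\alpha-\alpha')^2/(\beta\beta')^2\ne0$. So the possible $R$ form one
free orbit of $\SO_2\times\SO_2$, and one of them fixes the last basis vector.
Also $m^2-4\delta=4\rho/\kappa^2\ne0$ and $f\ne0$. By Lemma~\ref{fibres}, $\Omega$
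is one orbit with trivial stabilizers.

The set $\Omega$ is closed, because \eqref{star} is closed and invariant under
rotations. If a pair in $\Omega$ lay in a proper parabolic subgroup, its
projection to a Levi complement would lie in $\overline\Omega=\Omega$. But that
projection is centralized by a non-trivial torus.
\end{proof}

\section{Two Generation Results}\label{S-gen}

Let $k=\overline\FF_p$ with $p$ odd. We use two classification theorems. By
Liebeck and Seitz \cite{LS04}, a maximal closed subgroup of positive dimension in
$G$ is parabolic or one of
\[\mathrm B_4,\quad\mathrm A_1\mathrm C_3,\quad\mathrm D_4.S_3,\quad
\mathrm A_2\tilde{\mathrm A}_2.2,\quad\mathrm A_1\times\mathrm G_2,\quad
\mathrm G_2\ (p=7),\quad\mathrm A_1\ (p\ge13).\]
Call a maximal subgroup of $F_4(q)$ \emph{exceptional} if it lies in none of
these and is not a subfield subgroup. By Craven \cite[Theorem 1.1]{Cr}, for $q>p$
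the exceptional subgroups are among $\PSL_2(8)$, $\PGL_2(13)$, $\PSL_2(17)$ and
$\PSL_2(27)$. For $q=3$ they are $\PSL_2(25).2$ and ${}^3D_4(2).3$. If a finite
subgroup of $G$ lies in no proper closed subgroup of positive dimension, then up
to conjugacy it equals some $F_4(q)$ or lies in an exceptional subgroup.

\begin{lem}\label{fusion}
Let $\iota$ be an involution with centralizer $\mathrm B_4$, and $r$ a long root
element.
\begin{enumerate}
\item[(a)] The maximal subgroups $\mathrm G_2$ and $\mathrm A_1$ do not contain
$\iota$.
\item[(b)] Let $X$ be $\mathrm A_2\tilde{\mathrm A}_2.2$ or
$\mathrm A_1\times\mathrm G_2$, and let $X_0$ be its normal subgroup
$\mathrm A_2$ or $\mathrm G_2$ respectively. If $\iota\in X$, then $\iota$
centralizes $X_0$. If $p=3$ and $r\in X$, then $r\in X_0$.
\end{enumerate}
\end{lem}

\begin{proof}
On $J$ the ranks of $\iota-1$ and $r-1$ are $16$ and $6$. In (a) the character of
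$J$ is $S^2(7)-1$, respectively the sum of the Weyl characters of degrees $17$,
$9$ and $1$. An involution gives rank $12$ in both cases.

For $\mathrm A_1\times\mathrm G_2$ we have $J=S^2(3)\oplus(3\otimes7)$. An
involution with non-trivial $\mathrm G_2$-component gives rank $12$. For $p=3$,
an element of order $3$ with non-trivial $\mathrm A_1$-component gives rank at
least $14$.

For $\mathrm A_2\tilde{\mathrm A}_2$ we have
$J=\operatorname{Mat}_3\oplus(3\otimes3)\oplus(3\otimes3)^*$. An outer involution
acts as a transposition on the first summand and swaps the other two, so it gives
rank $3+9$. Hence $\iota$ lies in a maximal torus of $X$. There it has the form
$\varepsilon^\vee(-1)$ with $\varepsilon$ short, and is trivial on all long
roots. A unipotent element with non-trivial $\tilde{\mathrm A}_2$-component gives
rank at least $4+3+3$.
\end{proof}

\begin{thm}\label{gen}
Under the hypotheses of Theorem~\ref{triple}, a pair $(y,y')\in\Omega$ generates
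a conjugate of $F_4(q_1)$ for some power $q_1$ of $q$.
\end{thm}

\begin{proof}
(1) Let $H=\langle y,y'\rangle$, and let $H^+$ be the connected group generated
by the images of $\lambda_A$ and $\lambda_{A'}$. The weights of these
cocharacters on $\fg$ lie between $-2$ and $2$, and $a,a'$ have order at least
$5$. So $H$ and $H^+$ stabilize the same subspaces of $\fg$. (This device is due
to Liebeck and Seitz \cite{LS98}.)

(2) Suppose that $H$ lies in a maximal closed subgroup $X$ of positive dimension.
As $\fg$ is irreducible, $X$ is the stabilizer of its Lie algebra. Hence
$H^+\le X^\circ$. By Lemma~\ref{omega}, $X$ is not parabolic and $X^\circ$ has
trivial centre. The involution $\lambda_A(-1)$ has centralizer $\mathrm B_4$. So
Lemma~\ref{fusion}(a) leaves only $\mathrm A_2\tilde{\mathrm A}_2$ and
$\mathrm A_1\times\mathrm G_2$ for $X^\circ$.

In the first case, $\lambda_A$ pairs with each long root to $0$ or $\pm2$. So the
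image of $y$ in the adjoint group $\PGL_3$ of the long factor has an eigenspace
of dimension at least $2$, and so has the image of $y'$. They have a common
eigenvector. Then $H$ lies in a proper parabolic subgroup of $X^\circ$, and so of
$G$, which is impossible.

In the second case the $\mathrm G_2$-component of $\lambda_A(-1)$ is trivial by
Lemma~\ref{fusion}(b). So the weights of $\lambda_A$ on the $7$-dimensional
module are even. If they are not all zero, then at least two of them are at least
$2$, and the same holds on $3\otimes7\subset J$. This is not the case. The same
applies to $\lambda_{A'}$, so $\mathrm G_2$ centralizes $H$, a contradiction.

(3) By (2) we have $H^+=G$, so $H$ is irreducible on $\fg$. If a conjugate of $H$
lies in $F_4(q_1)$, then $C(a)$ and $C(a')$ are defined over $\FF_{q_1}$. So
$q_1$ is a power of $q$, and $q_1>p$. No exceptional subgroup of such a group has
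an irreducible representation of degree $52$. The theorem follows.
\end{proof}

For the rest of this section let $p=3$. Let $B=TU$ be a Borel subgroup, and let
$n_0\in N_G(T)$ represent $-1$. Then $n_0$ is an involution with a
$24$-dimensional fixed space on $\fg$, so $n_0\in C_1$.

\begin{thm}\label{gen3}
There is $u_0\in U$ such that the pairs $\pi(t)=(n_0,n_0tu_0t)$, $t\in T$, lie in
$C_1\times C_2$ and have the following properties.
\begin{enumerate}
\item[(a)] If $(x,y)\in C_1\times C_2$ with $x\in Bn_0B$ and $xy\in t^2U$, then
$(x,y)$ is $B$-conjugate to $\pi(t)$.
\item[(b)] If $t^2\in C_3$, then $\pi(t)$ generates a conjugate of some
$F_4(3^j)$.
\end{enumerate}
Moreover $B$ has a dense orbit on $C_1$ and on $C_2$.
\end{thm}

\begin{proof}
(1) We first show that a pair $(x,y)\in C_1\times C_2$ whose product has odd
order lies in no proper parabolic subgroup. This is the eigenvalue argument of
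\cite[Section 2]{GLY}, carried out inside $\fg$.

Suppose the pair lies in the maximal parabolic subgroup $P_j$, where the first
two simple roots are long. Let $\bar x$ and $\bar y=\bar\iota\bar r$ be the
projections to the Levi complement. Then $\bar x,\bar\iota$ are $G$-conjugate to
$x,\iota$, and $\bar r$ is trivial or a long root element of the complement. As
$\bar x\bar y$ has odd order, no non-zero vector is negated by $\bar x$ and fixed
by $\bar y$.

The long roots fall into three families, each consisting of four orthogonal roots
and their negatives. An element of $C_1\cap T$ has the form $\zeta^\vee(-1)$ with
$\zeta$ long. It is $1$ on the family of $\zeta$ and $-1$ on the other two
families. A conjugate of $\iota$ in $T$ is $1$ on all long roots. We conjugate
$\bar x$ and $\bar\iota$ separately into $T$ and count roots in the layer $\fg_l$
of level $l$. This gives the following table.
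\[\begin{array}{l|cccc}
 &P_1&P_2&P_3&P_4\\ \hline
l&1&3&4&2\\
\dim\fg_l&14&2&3&7\\
\dim\ker(\bar x+1)\text{ is at least}&10&2&2&4\\
\dim\ker(\bar\iota-1)\text{ is at least}&10&2&3&6\\
\operatorname{rank}(\bar r-1)\text{ is at most}&5&1&1&2
\end{array}\]
For $P_1$ we used that $\bar y$, and hence $\bar x$, is trivial on the line
$\fg_2$. For $P_2$ we used that $\bar y$, and hence $\bar x$, has determinant $1$
on $\fg_3$. In each column $\ker(\bar x+1)$ meets $\ker(\bar y-1)$ non-trivially,
a contradiction.

(2) Next we show that $C_2$ meets $Bn_0B$. (Over $\CC$ see \cite{CCC}.) The open
cell is defined by the non-vanishing of four matrix coefficients. They go from
the highest to the lowest weight space of the four fundamental modules. Since
$C_2$ is irreducible, we may treat them one at a time.

Let $\iota\in\Sp(E)$ be the negative of the map swapping the first two hyperbolic
planes. It has centralizer $\mathrm B_4$ and induces the reflection in
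$\varepsilon=\varepsilon_1-\varepsilon_2$. So $y=x_\theta(1)\iota\in C_2$. The
weights $\theta$, $\theta+2\varepsilon$, $\theta+\varepsilon$ and $\varepsilon$
are conjugate to the four fundamental weights. If $\mu$ is one of them, then $y$
sends an extremal vector of weight $-\mu$ to a vector with non-zero component of
weight $\mu$. This proves the claim.

(3) The centralizer in $B$ of an element of $n_0B$ lies in
$\{t\in T\mid t^2=1\}$. As $\dim C_1=\dim C_2=\dim B=28$, each of $C_1,C_2$ meets
$Bn_0B$ in a single dense $B$-orbit. Each therefore meets $n_0B$ in a single
$T$-orbit. Since $t^{-1}n_0vt=n_0tvt$ for $v\in B$, we have
$C_2\cap n_0B=\{n_0tu_0t\mid t\in T\}$ for some $u_0\in U$. If $t_1^2=1$, then
$\pi(tt_1)$ is the conjugate of $\pi(t)$ by $t_1$. This proves (a).

(4) The element $u_0$ is regular. Otherwise it lies in the unipotent radical of a
minimal parabolic subgroup properly containing $B$. It then lies in infinitely
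many Borel subgroups $B'$ that are opposite to $n_0B'n_0$. By (a), all these $B'$
are conjugate to $B$ under the centralizer of $\pi(1)$, which is therefore
infinite. By the Borel--Tits theorem $\pi(1)$ lies in a proper parabolic
subgroup, contradicting (1).

Now let $t^2\in C_3$, $(x,y)=\pi(t)$, $y=\iota r$ and $H=\langle x,y\rangle$.
Then $xy\in C_3$, and its centralizer is a torus of $B$. So $C_G(H)$ lies in
$C_B(n_0)\le T$ and commutes with $u_0$. Hence $C_G(H)=1$. Also $O_3(H)=1$, by
(1) and Borel--Tits.

(5) Since $C_G(H)=1$, the group $H$ is not in $\mathrm B_4$ or
$\mathrm A_1\mathrm C_3$. As $H$ is generated by elements of orders $2$ and $13$,
any image of it in $S_3$ has order at most $2$. So if $H\le\mathrm D_4.S_3$, it
centralizes a central involution of $\mathrm D_4$, which is impossible.

Two long root elements either generate a $3$-group or lie in opposite root
subgroups of an $\SL_2$. In the second case they generate $\SL_2(3^j)$ or
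$\SL_2(5)$, by Dickson's theorem. Suppose that $H$ lies in one of the groups $X$
of Lemma~\ref{fusion}(b). Then $\iota$ centralizes $\langle r,xrx\rangle$, so
this subgroup is normal in $H$. It is a $3$-group or has a unique involution, and
both contradict (4).

(6) By Baer's theorem and (5), a non-abelian finite simple subgroup containing
$r$ contains a quaternion group. So $r$ lies in no simple subgroup
$\PSL_2(\ell)$. This rules out all exceptional subgroups except ${}^3D_4(2).3$.
If $H$ lies in that group, it lies in ${}^3D_4(2)$, because of the orders of its
generators. The two classes of elements of order $3$ in ${}^3D_4(2)$ meet its
subgroups $\PSL_2(7)$ and $\PSL_2(8)$ respectively \cite{At}. So this case is
impossible too, and (b) follows.
\end{proof}

\section{Character Computations}\label{S-char}

In this section $k=\CC$ and $a^2\ne1\ne a'^2$. We write $y=\lambda_A(a)$,
$y'=\lambda_{A'}(a')$ and $w=yy'$.

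The short roots form a system of type $\mathrm D_4$ and span the character group
of $T$. Let $\chi_1,\chi_2,\chi_3$ be the three $8$-dimensional characters of
$\Spin_8$, where $\chi_1$ has weights $\pm\varepsilon_j$. On $T$ they are defined
up to an even number of sign changes, and the Weyl group of $G$ permutes them.
Hence
\[I_1=\sum_j\chi_j^2,\qquad I_2=\sum_{j<l}\chi_j^2\chi_l^2,\qquad
I_3=\chi_1\chi_2\chi_3\]
extend to class functions on $G$. Together with $\tr_J$ they freely generate the
ring of regular class functions. Define
\begin{align*}
\Lambda_1&=-2S(1+n+b),\\
\Lambda_2&=-4S^2\big(1+2n+|N|^2-6b+\det N-2bn+b^2\big),\\
\Lambda_3&=\Lambda_1\Lambda_2+4S^3\tilde f.
\end{align*}

\begin{thm}\label{chars}
For all $(A,A')\in\cP\times\cP$ we have
\[I_1(w)=\Lambda_1^2-2\Lambda_2,\qquad
I_2(w)=\Lambda_2^2-2\Lambda_1\Lambda_3,\qquad I_3(w)=\Lambda_3.\]
\end{thm}

\begin{proof}
By continuity we may assume that $a,a'$ are general.

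(1) Let the pair be symplectic. For $w\in\Sp(E)$ we can take $\chi_1=\tr_Ew+2$
and $\chi_2=\chi_3$, with $\chi_2^2=\det(1+w)$. From
$y=1+(\alpha-1)A_0+\beta h$ we get $\chi_1=2S(1+n+b)=-\Lambda_1$.

Put $c=(a-1)/(a+1)$ and $c'=(a'-1)/(a'+1)$. Then $y=(1+ch)(1-ch)^{-1}$,
$cc'=\kappa$ and $\det(1-ch)=4/(\alpha+1)^2$. Therefore
\[1+w=2(1-ch)^{-1}(1+\kappa hh')(1-c'h')^{-1}.\]
Lemma~\ref{symp} gives $\chi_2^2=4S^2\det(1+\kappa hh')=-\Lambda_2$. It also
gives $f=0$, so $\Lambda_3=\chi_1\chi_2^2$. All three identities follow for
symplectic pairs. By Proposition~\ref{ring}(b), the difference of the two sides
of each identity is divisible by $f$.

(2) The weights of $I_1,I_2,I_3$ pair with $\theta^\vee$ to at most $2,3,2$. So
by Proposition~\ref{ring}(a) the invariants $I_1(w),I_2(w),I_3(w)$ have degree at
most $4,6,4$. The polynomials $\Lambda_1,\Lambda_2,\Lambda_3$ have degree at most
$2,3,4$, since the terms of degree $5$ in $\Lambda_3$ cancel. As $f$ has degree
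$5$, the first and third identities hold. The difference
$\varphi=I_2(w)-\Lambda_2^2+2\Lambda_1\Lambda_3$ has degree at most $6$. It
suffices to show that $f^2$ divides $\varphi$.

(3) Take a general symplectic pair, in the coordinates of Lemma~\ref{fibres}. Its
product $w_0$ is semisimple, and we may choose $T$ so that $w_0\in T$ and only the
roots $\pm\theta$ are trivial on $w_0$. Indeed, this is an open condition. It can
be met by letting $y$ act on the first and third, and $y'$ on the second and
third, of three orthogonal hyperbolic planes of $E$.

Replace $A_1'$ by $A_1'\cos t+i\,g(r[12])\sin t$, where $r\in\HH^\perp$ has norm
$1$. By \eqref{fr}, $f$ vanishes to order exactly $2$ at $t=0$. The involution
$\theta^\vee(-1)$ changes $t$ to $-t$ and centralizes $Z=C_G(w_0)=\SL_2T$. So the
tangent vector of the curve $w(t)$ has no component along $Z$. Hence $w(t)$ is
conjugate to a curve $w_0+O(t^2)$ in $Z$.

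Let $\Delta(I_1,I_2,I_3)=\prod_{j<l}(\chi_j^2-\chi_l^2)^2$ be the discriminant of
$x^3-I_1x^2+I_2x-I_3^2$. On $T$ it is divisible by $(1-\theta)(1-\theta^{-1})$,
so on $Z$ it vanishes to second order at $w_0$. Thus
$\Delta(I_1,I_2,I_3)=O(t^4)$ along the curve.

On the other hand, let $x_1,x_2,x_3$ have the elementary symmetric functions
$\Lambda_1,\Lambda_2,\Lambda_3$. Then
$\Delta(I_1,I_2-\varphi,I_3)=\prod_{j<l}(x_j^2-x_l^2)^2$. This is also $O(t^4)$,
because $\prod_{j<l}(x_j+x_l)=\Lambda_1\Lambda_2-\Lambda_3=-4S^3\tilde f$. At
$w_0$ the double root $\chi_2^2$ differs from $0$ and from $\chi_1^2$, since no
other long root is trivial on $w_0$. So $\partial\Delta/\partial I_2\ne0$ there,
and $\varphi=O(t^4)$. Therefore $\varphi/f$ vanishes on symplectic pairs, and
$f^2$ divides $\varphi$.
\end{proof}

\begin{thm}\label{solve}
Suppose that $y,y'$ have no common non-zero fixed vector in $\fg$. Then $w$ is
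conjugate to an element of $U_Q$ if and only if \eqref{star} holds.
\end{thm}

\begin{proof}
(1) We claim that at every point of $U_Q$ the differentials on $G$ satisfy
\begin{equation}\label{dI}
dI_2=128\,dI_1,\qquad dI_3=4\,dI_1.
\end{equation}
Pull back by the exponential map and put $\chi=(\chi_1+\chi_2+\chi_3)/3$. The
$\chi_j$ are even and have the same quadratic part, so $\chi_j-\chi$ vanishes to
order $4$. Hence $I_1,I_2,I_3$ agree with $3\chi^2,3\chi^4,\chi^3$ up to
homogeneous invariants of degree at least $8$. The grading of $\fg$ defined by
$Q$ has degrees $-5,\dots,5$. So a homogeneous invariant of degree at least $7$
has zero differential at all points of $\fg_{\ge1}$. At these points $\chi=8$, so
$(dI_1,dI_2,dI_3)=(48,6144,192)\,d\chi$. This proves \eqref{dI}.

(2) Put $g=n^2+8b+4bn-|N|^2-\det N$, so that $\Lambda_1^2+\Lambda_2=4S^2g$. The
equation $(\Lambda_1,\Lambda_2,\Lambda_3)=(24,192,512)$ is equivalent to
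\begin{equation}\label{val}
n+b=-1-3\rho,\qquad g=12\rho^2,\qquad\tilde f=-16\rho^3.
\end{equation}
Suppose this holds. By Theorem~\ref{chars}, the pull-back of \eqref{dI} then says
that $d\Lambda_2=16\,d\Lambda_1$ and $d\Lambda_3=64\,d\Lambda_1$. Equivalently,
\begin{equation}\label{diff}
dg=-8\rho\,d(n+b),\qquad d\tilde f=16\rho^2\,d(n+b).
\end{equation}
The map $(A,A')\mapsto w$ is smooth at our pair, and so is $\Phi$ by
Proposition~\ref{ring}(c). So, given \eqref{val}, condition \eqref{dI} at $w$ is
equivalent to \eqref{diff} in the ten independent variables $N,n$. Here
$b=\kappa N_{00}-\kappa^2$.

(3) Let $w\in U_Q$. By Theorem~\ref{chars}, the numbers $x_j$ with elementary
symmetric functions $\Lambda_j$ have squares $64$ and product $512$. They are not
$8,-8,-8$, because $f\ne0$ by Proposition~\ref{ring}(c). So they all equal $8$,
and \eqref{val} and \eqref{diff} hold.

The coefficient of $dn$ in the first equation of \eqref{diff} gives
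$2n+4b=-8\rho$. With \eqref{val} this yields $b=1-\rho$ and $n=-2-2\rho$. Then
$8+4n=-8\rho$, so the terms in $db$ cancel, and the first equation reduces to
$N^\sharp=-2N$. The coefficient of $dn$ in the second equation gives
$\det N=4bn-8\rho^2=-8$. Hence $NN^t=4$, and \eqref{star} holds.

(4) Conversely, assume \eqref{star}. Substitution gives \eqref{val} and the first
equation of \eqref{diff}. The formal partial derivatives of $\tilde f$ are
\begin{align*}
\partial_N\tilde f&=2|N|^2N-2NN^tN-8bN-2nN^\sharp=(16-8b+4n)N=0,\\
\partial_n\tilde f&=-2\det N+8bn=16\rho^2,\\
\partial_b\tilde f&=-4|N|^2+32b+4n^2=16\rho^2.
\end{align*}
So $I_j(w)=I_j(1)$ for $j=1,2,3$, and \eqref{dI} holds at $w$.

(5) We now show that \eqref{star} implies $\tr_Jw=27$. The projections of $J$
onto the weight spaces $\pm1$ and $\pm2$ of $\lambda_A$ are
\[\Pi_1X=2e\circ X-2(e,X)e,\qquad
\Pi_2X=-\tfrac12(X,A_1)A_1-\tfrac12(X,A_2)A_2.\]
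With $u=\alpha-1$ we have
\[y-1=u\big(\Pi_1+2(\alpha+1)\Pi_2\big)+\beta\big(D+uD\Pi_2\big).\]
The first summand is self-adjoint and the second is skew. Write $M=mR$ with
$m=-2/\kappa$, and put $\mu=M_{00}=1+\delta$. Using $\tr(L_eL_{e'})=3\delta+2$,
$DA_1=2iA_2$ and $DA_2=-2iA_1$, we obtain
\begin{align*}
\tr\Pi_1\Pi_1'&=4\mu^2-4\mu+8,&\tr DD'&=12\eta,\\
\tr\Pi_1\Pi_2'&=4-2\mu+m^2-\mu^2,&\tr DD'\Pi_2'&=4\eta,\\
\tr\Pi_2\Pi_2'&=(m^2+\mu^2)/4,&\tr D\Pi_2D'\Pi_2'&=2m\mu.
\end{align*}
The same formulas hold with $A$ and $A'$ interchanged. Put
$\Sigma=\alpha+\alpha'+2$ and $u'=\alpha'-1$, so that $uu'=S-2\Sigma+4$. By
\eqref{star},
\[uu'\mu=2(S-\Sigma),\quad uu'm^2=4S,\quad\beta\beta'\eta=-2S-8,\quad
\beta\beta'm=-2S.\]
The self-adjoint parts therefore contribute $8S^2-4\Sigma^2+24\Sigma+32$ to
$\tr\big((y-1)(y'-1)\big)$. The skew parts contribute $-8S^2+8S-32\Sigma+32$.
Since $\tr y=4\alpha^2+16\alpha+7$, we also have
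$\tr y+\tr y'-27=4\Sigma^2+8\Sigma-8S-37$. These three expressions add up to
$\tr_Jw=27$.

(6) By (4) and (5), $w$ is unipotent and the map $(\tr_J,I_1,I_2,I_3)$ has rank
at most $2$ at $w$. Its rank is $4$ at regular and $3$ at subregular unipotent
elements \cite{Sl}. All other unipotent classes lie in the closure of $F_4(a_2)$,
see \cite[13.4]{Ca}.
\end{proof}

\section{Proof of Theorems \ref{triple} and \ref{three}}\label{S-rig}

\begin{proof}[Proof of Theorem \ref{triple}]
Let $\cO$ be the ring of Witt vectors of $k=\overline\FF_p$. Embed $\cO$ in
$\CC$, and lift $a$, $a'$ and $i$ to $\cO$. We show that
$V^\circ=V^\circ(C(a),C(a'),F_4(a_2))$ consists exactly of the triples
$(y,y',(yy')^{-1})$ with $(y,y')\in\Omega$.

(1) Let $(y,y',z)\in V^\circ$, where we may take $z\in U_Q$. The map
\[G\times G\to G,\qquad(g,g')\mapsto
g\varepsilon^\vee(a)g^{-1}\,g'\varepsilon^\vee(a')g'^{-1},\]
is smooth at the corresponding point. By Hensel's lemma $(y,y')$ lifts to a pair
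over $\cO$ whose product lies in $U_Q(\cO)$. The lifted pair has no non-zero
fixed vector in the complex Lie algebra. So it satisfies \eqref{star}, by
Theorem~\ref{solve}. Reducing modulo $p$ gives $(y,y')\in\Omega$.

(2) The construction of a pair satisfying \eqref{star} in Lemmas~\ref{fibres}
and~\ref{omega} only requires inverting units and taking square roots of units.
So it can be carried out over $\cO$. The reduction $(y,y')$ lies in $\Omega$, and
by Theorem~\ref{gen} it has no non-zero fixed vector in $\fg$. Hence
Theorem~\ref{solve} applies to the pair over $\cO$, and its product lies in a
conjugate of $U_Q$. As $G/Q$ is proper, the same holds for $yy'$.

The fibre of $C(a)\times C(a')\to G$ has dimension $8$ at $(y,y')$, and
$C_G(yy')$ acts on it with trivial stabilizer at this point. So the class of
$yy'$ has dimension at least $44$. It is therefore $F_4(a_2)$, and so is the
class of $(yy')^{-1}$.

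(3) By (1), (2) and Lemma~\ref{omega}, $V^\circ$ is one $G$-orbit. The three
classes are defined over $\FF_q$, so by Lang's theorem this orbit contains a
triple in $F_4(q)$. By Theorem~\ref{gen} that triple generates $F_4(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Fix $t_0\in T$ with $t_0^2\in C_3$. By Theorem~\ref{gen3}(b), the pair $\pi(t_0)$
gives a triple in $V^\circ=V^\circ(C_1,C_2,C_3)$. Let $(x_0,y_0,z_0)$ be any
triple in $V^\circ$. After conjugation, $x_0y_0=t_0^2$. Consider
\[Y=\{(x,y,t)\in C_1\times C_2\times T\mid xy\in t^2U\}.\]
The projection $Y\to T$ is smooth at $(x_0,y_0,t_0)$. So the component $Y_0$
through this point dominates $T$.

On a dense open subset of $Y_0$ the element $x$ lies in one Bruhat cell $BvB$.
Here $v^2=1$ in the Weyl group, because $x^2=1$. The group $B$ has a dense orbit
on $C_1$ and on $C_2$, so it has finitely many orbits on each \cite{Kn95}. Every
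$B$-conjugacy class in $BvB$ lies in a set $U\dot vT_vU$, where $\dot v$
represents $v$ and $T_v=\{t\,v(t)^{-1}\mid t\in T\}$. Since $y\in x^{-1}t^2U$, it
follows that $t^2$ lies in finitely many cosets of $T_v$. Hence $T_v=T$, that is,
$v=-1$.

By Theorem~\ref{gen3}(a), every invariant regular function on $G\times G$ takes
the same value at $(x,y)$ and at $\pi(t)$ on a dense subset of $Y_0$. So it takes
the same value at $(x_0,y_0)$ and at $\pi(t_0)$. The pair $\pi(t_0)$ lies in no
proper parabolic subgroup, so its orbit is closed, by the Hilbert--Mumford
criterion. This orbit therefore lies in the closure of the orbit of $(x_0,y_0)$.
It has dimension $52$, so the two orbits coincide.

Thus $V^\circ$ is one orbit, and it is defined over $\FF_3$. Lang's theorem and
Theorem~\ref{gen3}(b) complete the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S-main}

(1) For $q=p>3$ the required triple is that of \cite[Theorem 1.1]{GLY}. For $q=3$
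it is that of Theorem~\ref{three}. Now let $p\not\equiv\pm1,\pm49\pmod{120}$.
Then at least one line of the following table applies.
\[\begin{array}{l|cccc}
 &\text{order of }a&a'&\alpha+\alpha'&S\\ \hline
p\equiv\pm3\pmod8&8&a^3&0&1/2\\
p\equiv\pm2\pmod5,\ p>5&5&a^2&-1/2&1/4\\
p\equiv\pm5\pmod{12},\ p>5&12&a^5&0&1/4
\end{array}\]
In each line $\alpha$ and $\alpha'$ are distinct conjugate elements of
$\FF_{p^2}$. So Theorem~\ref{triple} applies with $q=p^2$. The elements of the
same order as $a$ are $a^{\pm1}$ and $a'^{\pm1}$, so the triple is rational.

(2) Conversely, let $\bC$ be rational and rigid for $F_4(q)$, with $q>p$. Since
$V^\circ(\bC)$ has dimension $52$, the dimensions of the entries of $\bC$ add up
to $104$. There are at least three entries. A non-trivial class of $G$ has
dimension $16$ or at least $22$.

Call a class \emph{irrational} if some power map with exponent prime to its
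element order moves it. Every element of $G$ is conjugate to its inverse. So the
semisimple part $s$ of an element of an irrational class has order at least $5$.
Then $C_G(s)$ lies in a proper Levi subgroup, and the class has dimension at
least $30$.

Hence $\bC$ has at most three irrational entries. Three such entries would be
permuted transitively, and so would have the same dimension $d$. But $104-3d$ is
non-zero and at most $14$. So there are at most two.

The Frobenius map over $\FF_p$ acts on classes as a power map, with exponent
congruent to $p$ modulo the orders of the semisimple parts. If its $j$-th power
fixes every entry of $\bC$, then $q\le p^j$ by Lang's theorem. It follows that
there are exactly two irrational entries $C,C'$, and that $q=p^2$. Let $s$ be the
semisimple part of an element of $C$. The power maps act on $\{C,C'\}$ through a
quadratic character $\psi$ modulo the order of $s$, with $\psi(-1)=1$ and
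$\psi(p)=-1$.

(3) We claim that no prime $\ell\ge7$ divides the order of $s$. We have
$\dim C\le(104-16)/2=44$. So the root system $\Psi$ of $C_G(s)$ has rank at least
$2$, and the connected centre $Z$ of $C_G(s)$ has dimension at most $2$. If
$\ell$ divides the order of $s$, then the $\ell$-part of $s$ lies in $Z$.

Choose a square $j$, prime to the order of $s$, which has order $(\ell-1)/2$
modulo $\ell$. As $\psi(j)=1$, some element of the Weyl group sends $s$ to $s^j$.
It preserves $\Psi$ and acts on the cocharacter lattice of $Z$ with order
divisible by $(\ell-1)/2$. Hence $\dim Z=2$ and this order is $3$ or $6$.

If $\Psi$ has type $2\mathrm A_1$, $\mathrm A_1\tilde{\mathrm A}_1$ or
$\mathrm B_2$, then the roots orthogonal to $\Psi$ form a system of type
$\mathrm B_2$ or $\mathrm A_1\tilde{\mathrm A}_1$. These have no automorphism of
order $3$. So $\Psi$ has type $\mathrm A_2$ or $\tilde{\mathrm A}_2$, and
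$\dim C=42$. The remaining entries of $\bC$ then have total dimension $20$, which
is impossible. This proves the claim.

Thus $\psi$ belongs to a real quadratic field unramified outside $2$, $3$ and
$5$. Such a field lies in $\QQ(\sqrt2,\sqrt3,\sqrt5)$. Since $\psi(p)=-1$, we get
$p\not\equiv\pm1,\pm49\pmod{120}$. This proves Theorem~\ref{main}.\qed

\begin{proof}[Proof of Corollary \ref{galois}]
Let $\bC$ be the triple chosen in (1), and let $K_1,K_2,K_3$ be the
$F_4(q)$-classes of an $\FF_q$-point of $V^\circ(\bC)$. Stabilizers are trivial,
so all triples in $V(\bC)$ which generate $F_4(q)$ are conjugate under $F_4(q)$.
In particular $(K_1,K_2,K_3)$ is a rigid class vector.

The number of generating triples with product $1$ in a class vector does not
change under permutations of the classes. It does not change under power maps
prime to the group order either. This follows from the character formula for
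structure constants, applied to all subgroups, and M\"obius inversion. Hence each
such power map permutes $K_1,K_2,K_3$ in the same way as the entries of $\bC$.

For $q=3$ the $K_j$ are therefore rational. For $q=p^2$ the class $K_3$ is
rational, and $K_1,K_2$ are interchanged according to the character of
$\QQ(\sqrt d)$, where $d=2,5,3$ in the three lines of the table. In this case we
take the branch points $\sqrt d,-\sqrt d,\infty$.

By the rigidity theorem \cite[Theorems I.4.8 and I.4.11]{MM}, a rigid class
vector of a group with trivial centre gives a regular Galois extension of
$\QQ(t)$, provided that the absolute Galois group of $\QQ$ permutes the branch
points as the cyclotomic character permutes the classes. This condition holds
here. Hilbert's irreducibility theorem then gives the realizations over $\QQ$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCC}{\sc N. Cantarini, G. Carnovale, M. Costantini}, Spherical orbits
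and representations of $\mathcal U_\varepsilon(\mathfrak g)$. Transform. Groups
{\bf 10} (2005), 29--62.

\bibitem{Ca}{\sc R. W. Carter}, \emph{Finite Groups of Lie Type. Conjugacy
Classes and Complex Characters}. Wiley, Chichester, 1993.

\bibitem{At}{\sc J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker,
R. A. Wilson}, \emph{Atlas of Finite Groups}. Oxford University Press, 1985.

\bibitem{Cr}{\sc D. A. Craven}, The maximal subgroups of the exceptional groups
$F_4(p^n)$, $E_6(p^n)$ and ${}^2E_6(p^n)$ and related almost simple groups.
Invent. Math. {\bf 234} (2023), 637--719. Corrected version: arXiv:2103.04869.

\bibitem{GLY}{\sc R. Guralnick, F. L\"ubeck, J. Yu}, Rational rigidity for
$F_4(p)$. Adv. Math. {\bf 302} (2016), 48--58.

\bibitem{GM}{\sc R. Guralnick, G. Malle}, Rational rigidity for $E_8(p)$.
Compos. Math. {\bf 150} (2014), 1679--1702.

\bibitem{M23}{\sc X. Huang, B. Jackson, K.-H. Lee, B. Poonen, R. Pries,
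S. Zhang}, The Mathieu group $M_{23}$ is a Galois group over $\QQ$. Preprint,
arXiv:2608.08538.

\bibitem{KLS}{\sc C. Khare, M. Larsen, G. Savin}, Functoriality and the inverse
Galois problem II: groups of type $B_n$ and $G_2$. Ann. Fac. Sci. Toulouse Math.
(6) {\bf 19} (2010), 37--70.

\bibitem{Kn86}{\sc F. Knop}, \"Uber die Glattheit von Quotientenabbildungen.
Manuscripta Math. {\bf 56} (1986), 419--427.

\bibitem{Kn95}{\sc F. Knop}, On the set of orbits for a Borel subgroup. Comment.
Math. Helv. {\bf 70} (1995), 285--309.

\bibitem{LS98}{\sc M. W. Liebeck, G. M. Seitz}, On the subgroup structure of
exceptional groups of Lie type. Trans. Amer. Math. Soc. {\bf 350} (1998),
3409--3482.

\bibitem{LS04}{\sc M. W. Liebeck, G. M. Seitz}, The maximal subgroups of positive
dimension in exceptional algebraic groups. Mem. Amer. Math. Soc. {\bf 169}
(2004), no. 802.

\bibitem{Ma}{\sc G. Malle}, Exceptional groups of Lie type as Galois groups.
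J. Reine Angew. Math. {\bf 392} (1988), 70--109.

\bibitem{MM}{\sc G. Malle, B. H. Matzat}, \emph{Inverse Galois Theory}.
Springer, Berlin, 1999.

\bibitem{Me}{\sc J.-F. Mestre}, Courbes hyperelliptiques \`a multiplications
r\'eelles. C. R. Acad. Sci. Paris S\'er. I Math. {\bf 307} (1988), 721--724.

\bibitem{Ne}{\sc S. Nesterov}, Simple Lie groups of type $A_n$ as Galois groups
over $\QQ$. Preprint, arXiv:2604.27402.

\bibitem{Sl}{\sc P. Slodowy}, \emph{Simple Singularities and Simple Algebraic
Groups}. Lecture Notes in Math. {\bf 815}, Springer, Berlin, 1980.

\bibitem{SV}{\sc T. A. Springer, F. D. Veldkamp}, \emph{Octonions, Jordan
Algebras and Exceptional Groups}. Springer, Berlin, 2000.

\end{thebibliography}
\end{document}
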